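\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Asymptotic enumeration of partial cyclic orders]{Asymptotic enumeration of partial cyclic orders and interior triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We obtain an asymptotic formula for the number of partial cyclic orders on $n$ points, which is the cyclic counterpart of the Kleitman--Rothschild theorem on posets. All but an exponentially small proportion of these orders have no chain of four elements and consist of cyclic triangles of a tournament. We deduce that almost no cyclic order extends to a total one and that cyclic orders obey a first-order zero-one law. We also show that the exponent in Knuth's problem of counting interior triple systems lies between $0.2645$ and $0.2871$.
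\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A basic problem about any class of finite structures is to count its members on $n$ points and to describe a typical one. The model answer is the theorem of Kleitman and Rothschild~\cite{KR75}: there are $2^{n^2/4+3n/2+O(\log n)}$ partial orders on $n$ points, and almost all of them have three levels, hence no chain of four elements. The asymptotic formula was later simplified by Brightwell, Pr\"omel and Steger~\cite{BPS96}, and Compton~\cite{C88} derived from the structure theorem a zero-one law for posets.

For ternary relations, a general theorem of Terry~\cite{T18} expresses the size of a hereditary class in terms of an extremal problem, up to a factor $2^{o(n^3)}$. Sharper results are known for some classes whose extremal problem has an essentially unique solution, see for example~\cite{PS09,BM12}.

In this article, we solve the counting problem for cyclic orders. An \emph{oriented triple} $(abc)$ is a triple of distinct points considered up to rotation, so that $(abc)=(bca)=(cab)$. We say that it \emph{traverses} the arcs $a\to b$, $b\to c$ and $c\to a$. A (partial) \emph{cyclic order} on a set $V$ is a set $\pi$ of oriented triples of $V$ with the following two properties:
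\begin{enumerate}
\item (asymmetry) if $(abc)\in\pi$, then $(cba)\notin\pi$;
\item (transitivity) if $(abc)\in\pi$ and $(acd)\in\pi$, then $(abd)\in\pi$.
\end{enumerate}
It is \emph{total} if it orients every $3$-subset of $V$, in which case it records the clockwise triples of an arrangement of $V$ on a circle. It is \emph{extendable} if it is contained in a total cyclic order on $V$.

Megiddo~\cite{M76} discovered that some cyclic orders are not extendable, and Galil and Megiddo~\cite{GM77} showed that deciding extendability is NP-complete. The structure of cyclic orders was studied further in~\cite{N82,Q89,ANP91,FF03}, and the total extensions of particular ones were enumerated in~\cite{R18}. The number of cyclic orders themselves does not seem to have been determined, even to the first order in the exponent.

We find this number up to a factor $1+o(1)$. One obstacle is that the associated extremal problem has a great many solutions: each of the $2^{n^2/2+o(n^2)}$ regular tournaments of odd order $n$ gives one. We therefore do not argue by stability. Instead, we attach to every cyclic order a tournament and a short list of triples, and we use transitivity to show that the triples involved in long chains carry at most half of the information that they would otherwise carry. The list comes from a random sample of points, in the spirit of the certificates of Kleitman and Winston~\cite{KW82} and Sapozhenko~\cite{S87}. What remains is a weighted sum over tournaments, which we evaluate with a theorem of McKay and Wang~\cite{MW96}.

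We also consider a second class of sets of oriented triples, the interior triple systems of Knuth~\cite{K92}. Here we improve the upper and lower bounds for the exponential growth rate, but we do not determine it.

\subsection*{Organization of the paper}

Section~\ref{sec:mainresults} contains the definitions and the statements of the results. In Section~\ref{sec:encoding} we bound the number of cyclic orders by a sum over tournaments. The main term of this sum is computed in Section~\ref{sec:tournaments}. In Section~\ref{sec:thin} we bound the error term and complete the enumeration. Extendability and the zero-one law are treated in Section~\ref{sec:typical}. Finally, Section~\ref{sec:interior} is devoted to interior triple systems.

\section{Main results}
\label{sec:mainresults}

\subsection{Cyclic orders}

We write $[n]=\{1,\ldots,n\}$, and we denote by $\calC_n$ the set of cyclic orders on $[n]$ and by $\calT_n$ the set of tournaments on $[n]$. A \emph{chain of four elements} in $\pi\in\calC_n$ is a quadruple $(a,b,c,d)$ such that $(abc)$ and $(acd)$ belong to $\pi$. A cyclic order without such a chain is called \emph{flat}. For example, $\calC_4$ consists of $21$ flat cyclic orders and $6$ total ones.

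For $T\in\calT_n$, let $\Cyc(T)$ be the set of \emph{cyclic triangles} of $T$, that is, of the oriented triples traversing three arcs of $T$, and put $c(T):=\#\Cyc(T)$. Two triples $(abc)$ and $(acd)$ traverse the pair $\{a,c\}$ in opposite directions. Hence every subset of $\Cyc(T)$ is a flat cyclic order, and a cyclic order is flat exactly when it is contained in some $\Cyc(T)$. This way of producing cyclic orders from oriented graphs is not new, see~\cite{ANP91,FF03}. Set
\[
S_n:=\sum_{T\in\calT_n}2^{c(T)}
\qquad\text{and}\qquad
\mu(T):=\frac{2^{c(T)}}{S_n}.
\]
The \emph{tournament model} is the random cyclic order obtained by choosing $T$ with probability $\mu(T)$ and then keeping each cyclic triangle of $T$ independently with probability $1/2$. Our first result says that this construction accounts for nearly all cyclic orders.

\begin{thm}
\label{thm:structure}
We have
\[
\#\calC_n=\big(1+O(2^{-n/50})\big)\,S_n,
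\]
and the total variation distance between the tournament model and the uniform distribution on $\calC_n$ is $O(2^{-n/50})$. In particular, the proportion of cyclic orders on $[n]$ that contain a chain of four elements is $O(2^{-n/50})$.
\end{thm}

\begin{rem}
The constant $1/50$ is not optimized, but the last proportion is indeed $2^{-\Theta(n)}$. To see this, take a flat cyclic order, delete the triples having at least two points in $\{1,2,3,4\}$, and add $(123)$, $(124)$, $(134)$ and $(234)$. The result is a cyclic order which is not flat, and it arises from at most $3^{6n}$ flat ones.
\end{rem}

To state the asymptotic formula, let $\Lambda$ be the set of integers congruent to $n-1$ modulo $2$, and define the positive numbers $\theta$ and $\sigma$ by
\begin{equation}
\label{eq:theta}
\theta:=\sum_{x\in\Lambda}2^{-x^2/8},
\qquad
\sigma^2:=\frac1\theta\sum_{x\in\Lambda}x^2\,2^{-x^2/8}.
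\end{equation}
They depend only on the parity of $n$.

\begin{thm}
\label{thm:formula}
As $n\to\infty$,
\begin{equation}
\label{eq:formula}
\#\calC_n\sim
\sqrt{\frac{2}{\pi\sigma^2}}\;e^{-(1+\sigma^2)/2}\;\theta^{\,n}
\left(\frac{2^{n+1}}{\pi n}\right)^{(n-1)/2}2^{(n^3-n)/24}.
\end{equation}
In particular,
\[
\log_2\#\calC_n=\frac{n^3}{24}+\frac{n^2}{2}-\frac n2\log_2 n+O(n).
\]
\end{thm}

\begin{rem}
By Poisson summation, for both parities $\theta$ is very close to $\sqrt{2\pi/\ln 2}\approx3.01077$ and $\sigma^2$ is very close to $4/\ln 2\approx5.77078$. The two values of $\theta$ are distinct, although they differ by less than $10^{-10}$.
\end{rem}

Theorem~\ref{thm:structure} has two further consequences. The first shows that the phenomenon found by Megiddo is the typical one. The second is the cyclic analogue of Compton's theorem.

\begin{thm}
\label{thm:extendable}
The proportion of cyclic orders on $[n]$ that are extendable is $O(2^{-n/50})$.
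\end{thm}

\begin{thm}
\label{thm:zeroone}
For every first-order sentence in the language of one ternary relation, the proportion of cyclic orders on $[n]$ satisfying it tends to $0$ or to $1$.
\end{thm}

\subsection{Interior triple systems}

An \emph{interior triple system} on $[n]$ is a set $\chi$ of oriented triples which contains exactly one orientation of each $3$-subset and satisfies
\[
(abd),(bcd),(cad)\in\chi\quad\Longrightarrow\quad(abc)\in\chi.
\]
Total cyclic orders are examples, as are the sets of counterclockwise triples of planar point sets in general position. Let $g(n)$ be the number of these systems. Knuth~\cite{K92} showed that $g(n)=2^{\Theta(n^3)}$. Bergold, Felsner, Scheucher, Schr\"oder and Steiner~\cite{BFSSS23}, who call them generalized signotopes and relate them to simple drawings of complete graphs, bounded $\log_2 g(n)/\binom n3$ asymptotically between $0.25$ and about $0.84$.

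The value $0.25$ is also the exponent given by Theorem~\ref{thm:formula} for cyclic orders. It turns out not to be the right one here.

\begin{thm}
\label{thm:interior}
There is a constant $\gamma$ such that $g(n)=2^{(\gamma+o(1))\binom n3}$, and
\[
0.2645<\frac{665}{2514}\leq\gamma\leq0.2871.
\]
\end{thm}

The lower bound comes from a new construction. The existence of $\gamma$ and the upper bound follow quickly from theorems of Terry~\cite{T18} and of Baber and Talbot~\cite{BT11}. The exact value of $\gamma$ remains open.

\section{The encoding}
\label{sec:encoding}

In this section we bound the number of cyclic orders that are not flat. We assume $n\geq3$ and we put
\[
\ell:=\log_2 n,\qquad K:=1200\,\ell^3.
\]
For $T\in\calT_n$ and a pair $e$ of points, $t_T(e)$ denotes the number of cyclic triangles of $T$ containing $e$.

\begin{defn}
For $\pi\in\calC_n$ and $a\neq b$, let
\[
N(a,b):=\{c \mid (abc)\in\pi\}.
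\]
The pair $\{a,b\}$ is \emph{mixed} if $N(a,b)$ and $N(b,a)$ are both nonempty.
\end{defn}

Thus $\pi$ is flat if and only if it has no mixed pair. We will prove the following estimate.

\begin{prop}
\label{prop:encoding}
Let $M$ be a set of pairs of elements of $[n]$. The number of cyclic orders whose set of mixed pairs is $M$ is at most
\[
\sum_{T\in\calT_n}2^{c(T)}\prod_{e\in M}2^{K-t_T(e)/12}.
\]
\end{prop}

The proof rests on the fact that a single triple on one side of a pair gives a description of the whole opposite side.

\begin{lem}
\label{lem:opposite}
If $(abc)\in\pi$, then
\[
N(b,a)=N(b,c)\cap N(c,a).
\]
Moreover, the pair $\{c,d\}$ is mixed for every $d\in N(b,a)$.
\end{lem}

\begin{proof}
Let $d\in N(b,a)$. Transitivity applied to $(bca)$ and $(bad)$ gives $(bcd)\in\pi$. Applied to $(adb)$ and $(abc)$, it gives $(adc)=(cad)\in\pi$. So $d\in N(b,c)\cap N(c,a)$, and these two triples traverse $\{c,d\}$ in opposite directions. Conversely, if $(bcd)=(dbc)$ and $(cad)=(dca)$ belong to $\pi$, then so does $(dba)=(bad)$.
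\end{proof}

Let $X(T,M)$ be the number of cyclic triangles of $T$ containing at least one pair of $M$. For a set $L$ of oriented triples, let $L^+$ consist of $L$ together with all the oriented triples $(abd)$ such that $(abc),(acd)\in L$ for some $c$. The next lemma shows that, for a suitable tournament, the part of $\pi$ lying outside $\Cyc(T)$ has a short description.

\begin{lem}
\label{lem:certificate}
Let $\pi\in\calC_n$ and let $M$ be its set of mixed pairs. There exist $T\in\calT_n$ and $L\subset\pi$ such that
\begin{equation}
\label{eq:recover}
\pi\setminus\Cyc(T)=L^+\setminus\Cyc(T)
\end{equation}
and
\begin{equation}
\label{eq:short}
3\ell\,|L|\leq K|M|+\tfrac14X(T,M).
\end{equation}
\end{lem}

\begin{proof}
Put $m:=300\ell^2$ and $p:=1/(300\ell)$. Call a pair $\{a,b\}$ \emph{large} if $N(a,b)$ and $N(b,a)$ both have more than $m$ elements. For every other pair, fix an orientation $a\to b$ such that $|N(b,a)|\leq|N(a,b)|$. Then $|N(b,a)|\leq m$, and $N(b,a)$ is empty unless the pair is mixed. Orient the large pairs by independent fair coins. This defines a random tournament $T$. Independently, let $W\subset[n]$ contain each point with probability $p$.

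The \emph{backward triples} of an arc $a\to b$ of $T$ are the triples $(bad)$ with $d\in N(b,a)$. The set of all backward triples is $\pi\setminus\Cyc(T)$. Let $R$ be the set of triples of $\pi$ containing a mixed pair. We let $L$ consist of
\begin{itemize}
\item the triples of $R$ having a point in $W$;
\item the backward triples of all the arcs $a\to b$ of $T$ such that $W\cap N(a,b)=\emptyset$.
\end{itemize}

We first check that~\eqref{eq:recover} always holds. By transitivity, $L^+\subset\pi$. Let $(bad)$ be a backward triple of the arc $a\to b$, and suppose that it is not in $L$. Then there is a point $c\in W\cap N(a,b)$. By Lemma~\ref{lem:opposite}, the triples $(dbc)$ and $(dca)$ are in $\pi$ and contain the mixed pair $\{c,d\}$. They are therefore in $L$, so that $(dba)=(bad)\in L^+$.

We now take expectations. A mixed pair which is not large has at most $m$ backward triples. A large pair contributes to the second part of $L$ with probability at most $(1-p)^m\leq e^{-\ell}\leq1/n$, and it then contributes fewer than $n$ triples. Hence
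\[
\E|L|\leq3p|R|+m|M|.
\]
On the other hand, at most $m|M|$ triples of $\pi$ go against one of the fixed orientations. Each remaining triple of $R$ lies in $\Cyc(T)$ with probability at least $1/8$. Hence
\[
\E X(T,M)\geq\tfrac18\big(|R|-m|M|\big).
\]
Since $9\ell p=3/100<1/32$, we obtain
\[
\E\big[3\ell|L|-\tfrac14X(T,M)\big]\leq\big(3\ell+\tfrac1{32}\big)m|M|\leq K|M|.
\]
So some outcome satisfies~\eqref{eq:short}.
\end{proof}

Once the part of $\pi$ outside $\Cyc(T)$ is known, the cyclic triangles containing a mixed pair can no longer be chosen independently.

\begin{lem}
\label{lem:pairing}
Fix $T\in\calT_n$, a set of pairs $M$ and a set of oriented triples $B$. Let $\calF$ be the family of cyclic orders $\pi$ whose set of mixed pairs is $M$ and which satisfy $\pi\setminus\Cyc(T)=B$. Then
\[
\#\calF\leq2^{c(T)-X(T,M)/2}.
\]
\end{lem}

\begin{proof}
Call an oriented triple \emph{undecided} if it belongs to some but not all members of $\calF$. Undecided triples lie in $\Cyc(T)$. Let $U$ be the set of undecided triples containing a pair of $M$, so that $|U|\leq X(T,M)$. Two elements of $U$ are \emph{equivalent} if they belong to the same members of $\calF$. We claim that every equivalence class has at least two elements.

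Let $(abc)\in U$, with $\{a,b\}\in M$. The arc $a\to b$ is in $T$. Since $\{a,b\}$ is mixed, some member of $\calF$ contains a triple $(bad)$. This triple is not in $\Cyc(T)$, so it belongs to $B$ and thus to every member of $\calF$. As $(abc)$ belongs to some member, asymmetry gives $d\neq c$. Lemma~\ref{lem:opposite} applied to $(bad)$ shows that, for every $\pi\in\calF$,
\[
(abc)\in\pi\quad\Longleftrightarrow\quad(adc)\in\pi\ \text{ and }\ (dbc)\in\pi.
\]
In particular, some member of $\calF$ contains both $(adc)$ and $(dbc)$. These triples traverse $\{c,d\}$ in opposite directions. Therefore $\{c,d\}\in M$, and one of the two is not in $\Cyc(T)$, hence belongs to every member of $\calF$. The other one then belongs to exactly the same members as $(abc)$. It lies in $U$, and it differs from $(abc)$ because it contains $d$. This proves the claim.

A member of $\calF$ is determined by the classes it contains, of which there are at most $X(T,M)/2$, and by its intersection with the $c(T)-X(T,M)$ cyclic triangles containing no pair of $M$.
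\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encoding}]
There are fewer than $n^3$ oriented triples, so at most $n^{3j}=2^{3\ell j}$ sets of them have size at most $j$. For given $T$, the number of sets $L$ satisfying~\eqref{eq:short} is thus at most $2^{K|M|+X(T,M)/4}$. By Lemmas~\ref{lem:certificate} and~\ref{lem:pairing}, the number we are bounding is at most
\[
\sum_{T\in\calT_n}2^{c(T)+K|M|-X(T,M)/4}.
\]
A triangle contains three pairs, so $X(T,M)\geq\frac13\sum_{e\in M}t_T(e)$, and the result follows.
\end{proof}

\section{Weighted tournaments}
\label{sec:tournaments}

In this section we compute the asymptotics of $S_n$ and we compare $\mu$ with the uniform distribution on $\calT_n$.

Let $s_v$ be the out-degree of the vertex $v$ in $T$ and let $\delta_v:=2s_v-(n-1)$ be its \emph{excess}. The vector $\delta=\delta(T)$ lies in $\Lambda^n$ and its coordinates sum to zero. We write $\|\delta\|^2=\sum_v\delta_v^2$. The classical formula $c(T)=\binom n3-\sum_v\binom{s_v}2$ of Kendall and Babington Smith~\cite{KB40} can be rewritten as
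\begin{equation}
\label{eq:kendall}
c(T)=\frac{n^3-n}{24}-\frac{\|\delta\|^2}{8}.
\end{equation}
Let $A_n(\delta)$ be the number of tournaments on $[n]$ with excess vector $\delta$, and put
\[
R_n:=\left(\frac{2^{n+1}}{\pi n}\right)^{(n-1)/2}\left(\frac ne\right)^{1/2}.
\]
We need the following special case of the main theorem of~\cite{MW96}.

\begin{thm}[McKay--Wang]
\label{thm:MW}
Uniformly over all $\delta\in\Lambda^n$ with $\sum_v\delta_v=0$ and $\max_v|\delta_v|\leq n^{1/4}$, we have
\[
A_n(\delta)=R_n\exp\left(-\frac{\|\delta\|^2}{2n}+o(1)\right).
\]
\end{thm}

Outside this range, a crude bound will be enough. It comes from the well-known fact that balancing the out-degrees increases the number of tournaments.

\begin{lem}
\label{lem:max}
There is an absolute constant $C$ such that $A_n(\delta)\leq CR_n$ for all $n\geq1$ and all $\delta$.
\end{lem}

\begin{proof}
Suppose that $s_a\geq s_b+2$. Fix the arc between $a$ and $b$, the arcs not meeting $\{a,b\}$, and the number of arcs from each other vertex to $\{a,b\}$. If this number equals $1$ for exactly $q$ vertices, the tournament is specified by the subset of these vertices that $a$ dominates. The size $j$ of this subset satisfies $2j-q\pm1=s_a-s_b\geq2$, so $\binom qj\leq\binom q{j-1}$. Hence the number of tournaments does not decrease when $(s_a,s_b)$ is replaced by $(s_a-1,s_b+1)$. Repeating this step leads to a vector with $\max_v|\delta_v|\leq1$, to which Theorem~\ref{thm:MW} applies.
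\end{proof}

\begin{prop}
\label{prop:Sn}
As $n\to\infty$,
\[
S_n\sim2^{(n^3-n)/24}\,\theta^{\,n}R_n\,e^{-\sigma^2/2}\sqrt{\frac{2}{\pi n\sigma^2}}\,.
\]
\end{prop}

\begin{proof}
Let $\xi=(\xi_1,\ldots,\xi_n)$ have independent coordinates, each equal to $x\in\Lambda$ with probability $2^{-x^2/8}/\theta$. They have mean $0$ and variance $\sigma^2$. By~\eqref{eq:kendall},
\[
S_n=2^{(n^3-n)/24}\,\theta^{\,n}\,\E A_n(\xi),
\]
and $A_n(\xi)=0$ unless $\sum_v\xi_v=0$. The sum $\sum_v\xi_v$ is always even and the law of $\xi_1$ has span $2$, so the local central limit theorem gives
\[
\Prob\Big(\sum_v\xi_v=0\Big)\sim\frac{2}{\sqrt{2\pi n\sigma^2}}\,.
\]
Consider the event that $\max_v|\xi_v|\leq n^{1/4}$ and $\big|\|\xi\|^2/n-\sigma^2\big|\leq n^{-1/8}$. By a union bound and Chebyshev's inequality, it fails with probability $O(n^{-3/4})$. By Lemma~\ref{lem:max}, its failure contributes $O(n^{-3/4}R_n)$ to $\E A_n(\xi)$, which is negligible. When it holds and $\sum_v\xi_v=0$, Theorem~\ref{thm:MW} gives $A_n(\xi)=(1+o(1))R_ne^{-\sigma^2/2}$.
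\end{proof}

In particular, for $n$ large,
\begin{equation}
\label{eq:crude}
S_n\geq2^{(n^3-n)/24+\binom n2-n\ell}.
\end{equation}

\begin{rem}
The same computation shows that $\mu$ gives each excess vector $\delta$ a probability $O(\sqrt n)\,\Prob(\xi=\delta)$. So the tournament underlying a typical cyclic order is nearly regular, with $\max_v|\delta_v|=O(\sqrt{\log n})$.
\end{rem}

Although $\mu$ is concentrated on very few tournaments, it is not far from uniform as seen from a few vertices. We write $\E_\mu$ and $\E_{\mathrm u}$ for expectations with respect to $\mu$ and to the uniform distribution on $\calT_n$.

\begin{lem}
\label{lem:comparison}
Let $n$ be large enough, let $V\subset[n]$ have $k<n$ elements, and let $f:\calT_n\to[0,\infty)$ depend only on the arcs with at least one end in $V$. Then
\[
\E_\mu f\leq n^{k+1}\,\E_{\mathrm u}f.
\]
\end{lem}

\begin{proof}
Fix $\delta(T)$ and the arcs meeting $V$. This determines the excess vector of the tournament induced on $[n]\setminus V$, so there are at most $CR_{n-k}$ ways to complete $T$. Summing over these arcs and over $\delta\in\Lambda^n$ gives
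\[
\sum_{T\in\calT_n}f(T)\,2^{-\|\delta(T)\|^2/8}\leq\theta^{\,n}\,CR_{n-k}\,2^{\binom n2-\binom{n-k}2}\,\E_{\mathrm u}f.
\]
Put $r_j:=2^{-\binom j2}R_j=e^{-1/2}(2/\pi)^{(j-1)/2}j^{1-j/2}$. By~\eqref{eq:kendall} and Proposition~\ref{prop:Sn},
\[
\E_\mu f\leq O(\sqrt n)\,\frac{r_{n-k}}{r_n}\,\E_{\mathrm u}f,
\]
with an absolute implied constant. For $j\geq2$ we have
\[
\frac{r_{j-1}}{r_j}=\sqrt{\frac{\pi j}2}\left(\frac j{j-1}\right)^{(j-3)/2}\leq3\sqrt j.
\]
Hence $r_{n-k}/r_n\leq(3\sqrt n)^k$, and the lemma follows.
\end{proof}

\section{Thin arcs}
\label{sec:thin}

In this section we prove Theorems~\ref{thm:structure} and~\ref{thm:formula}. Define
\[
\Pi(T):=\prod_{e}\big(1+2^{K-t_T(e)/12}\big),
\]
where $e$ runs over all pairs of elements of $[n]$. Summing the bound of Proposition~\ref{prop:encoding} over all nonempty $M$ shows that the number of cyclic orders which are not flat is at most
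\begin{equation}
\label{eq:nonflat}
S_n\,\E_\mu[\Pi-1].
\end{equation}
Our goal is the following estimate.

\begin{prop}
\label{prop:error}
We have $\E_\mu[\Pi-1]=O(2^{-n/50})$.
\end{prop}

The difficulty comes from the arcs lying in few cyclic triangles. Put $h:=12(K+3\ell)=O(\ell^3)$ and call an arc $a\to b$ of $T$ \emph{thin} if $t_T(\{a,b\})\leq h$. Let $\lambda(T)$ be the number of thin arcs, let $\nu(T)$ be the largest number of pairwise disjoint thin arcs, and let $D(T):=\max_v|\delta_v|$. A thin arc contributes a factor at most $2^{K+1}$ to $\Pi(T)$, and any other arc contributes at most $1+n^{-3}$. Hence
\begin{equation}
\label{eq:Pi}
\Pi(T)\leq2^{1+(K+1)\lambda(T)}.
\end{equation}

\begin{lem}
\label{lem:thin}
For every $T\in\calT_n$,
\[
\lambda(T)\leq4\sum_{v}\big(h+|\delta_v|\big)
\qquad\text{and}\qquad
\lambda(T)\leq8\,\nu(T)\big(h+D(T)\big).
\]
\end{lem}

\begin{proof}
Fix a vertex $v$ and a number $d\geq|\delta_v|$. Let $Q$ be the set of vertices $u$ such that $v\to u$ is a thin arc and $|\delta_u|\leq d$, and put $q:=|Q|$. Each $u\in Q$ dominates at most $h$ in-neighbours of $v$ and does not dominate $v$. Therefore
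\[
\sum_{u\in Q}s_u\leq\binom q2+q(s_v-q)+qh.
\]
On the other hand, $s_u=s_v-(\delta_v-\delta_u)/2\geq s_v-d$ for $u\in Q$. It follows that $q\leq2(h+d)$. Reversing all the arcs gives the same bound for thin arcs entering $v$. So at most $4(h+d)$ thin arcs join $v$ to vertices $u$ with $|\delta_u|\leq d$.

For the first inequality, charge each thin arc to an end $v$ at which $|\delta_v|$ is largest, and take $d=|\delta_v|$. For the second, take $d=D(T)$ and note that every thin arc meets one of the $2\nu(T)$ ends of a largest disjoint family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
We take $n$ large and split $\calT_n$ into three classes.

\smallskip
\emph{Tournaments with $D(T)>n^{2/3}$.} We have $4(K+1)|\delta_v|\leq\delta_v^2/16+64(K+1)^2$. The first inequality of Lemma~\ref{lem:thin} and~\eqref{eq:Pi} then give $\log_2\Pi(T)\leq\|\delta\|^2/16+O(n\ell^6)$. Since $\|\delta\|^2>n^{4/3}$, formula~\eqref{eq:kendall} yields
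\[
2^{c(T)}\,\Pi(T)\leq2^{(n^3-n)/24-n^{4/3}/16+O(n\ell^6)}.
\]
By~\eqref{eq:crude}, this class contributes at most $2^{-n^{4/3}/16+O(n\ell^6)}\leq2^{-n}$ to $\E_\mu[\Pi-1]$.

\smallskip
\emph{Tournaments with $D(T)\leq n^{2/3}$ and $\nu(T)\geq1$.} Fix the value $\nu$ of $\nu(T)$. By the second inequality of Lemma~\ref{lem:thin} and~\eqref{eq:Pi},
\begin{equation}
\label{eq:Pinu}
\Pi(T)\leq2^{O(\nu\,\ell^3n^{2/3})}.
\end{equation}
Put $j:=\lceil\nu/3\rceil$. As $\nu\leq n/2$, we have $2j\leq n/2$. The tournament has $j$ disjoint thin arcs $a_i\to b_i$, and there are at most $n^{2j}$ choices for the list of their ends. Fix such a list, let $V$ be the set of its $2j$ points, and let $Y_i$ be the number of vertices $w\notin V$ with $b_i\to w\to a_i$. Thinness implies $Y_i\leq h$ for all $i$.

Under the uniform distribution, the $Y_i$ are independent binomial variables with parameters $n-2j$ and $1/4$. So each of them is at most $h$ with probability at most
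\[
2^h\,\E_{\mathrm u}2^{-Y_i}\leq2^h(7/8)^{n/2}.
\]
The $Y_i$ depend only on the arcs meeting $V$. By Lemma~\ref{lem:comparison}, the $\mu$-probability that $\nu(T)=\nu$ is therefore at most
\[
n^{2j}\,n^{2j+1}\big(2^h(7/8)^{n/2}\big)^j\leq2^{-jn/11}\leq2^{-\nu n/33},
\]
where we used $\frac12\log_2(8/7)>1/11$. Multiplying by~\eqref{eq:Pinu} and summing over $\nu\geq1$, we find that this class contributes $O(2^{-n/40})$.

\smallskip
\emph{Tournaments with $D(T)\leq n^{2/3}$ and no thin arc.} Here $\Pi(T)\leq2$, so
\[
\Pi(T)-1\leq2\sum_e2^{K-t_T(e)/12}.
\]
The number $t_T(e)$ depends only on the arcs meeting $e$, and under the uniform distribution it is binomial with parameters $n-2$ and $1/4$. By Lemma~\ref{lem:comparison}, this class contributes at most
\[
n^5\,2^K\left(\frac{3+2^{-1/12}}4\right)^{n-2}.
\]
This is $O(2^{-n/50})$, because $K=o(n)$ and $\log_2\big((3+2^{-1/12})/4\big)<-0.0203$.
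\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\eta:=\E_\mu[\Pi-1]$. There are $S_n$ pairs $(T,\pi)$ with $T\in\calT_n$ and $\pi\subset\Cyc(T)$, and the tournament model is the second component of a uniformly chosen pair. Every flat cyclic order occurs in such a pair. Together with~\eqref{eq:nonflat}, this gives $\#\calC_n\leq(1+\eta)S_n$.

Let $\calG_n$ be the set of flat cyclic orders in which every pair of points lies in some triple. An element of $\calG_n$ is contained in $\Cyc(T)$ for exactly one $T$. Given $T$, a uniform subset of $\Cyc(T)$ fails to be in $\calG_n$ with probability at most $\sum_e2^{-t_T(e)}\leq\Pi(T)-1$. Hence
\[
(1-\eta)S_n\leq\#\calG_n\leq\#\calC_n\leq(1+\eta)S_n.
\]
The tournament model and the uniform distribution on $\calC_n$ thus both give $\calG_n$ probability at least $1-2\eta$, and both are uniform when conditioned on $\calG_n$. Their total variation distance is at most $2\eta$. We conclude by Proposition~\ref{prop:error}.
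\end{proof}

Theorem~\ref{thm:formula} now follows from Theorem~\ref{thm:structure} and Proposition~\ref{prop:Sn}.

\section{Extendability and the zero-one law}
\label{sec:typical}

In this section we prove Theorems~\ref{thm:extendable} and~\ref{thm:zeroone}. By Theorem~\ref{thm:structure}, it suffices in both cases to work in the tournament model.

\begin{proof}[Proof of Theorem~\ref{thm:extendable}]
Put $k:=\lfloor n/3\rfloor$. Choose $3k$ distinct points $x_i,y_i,z_i$, indexed by $i\in\Z/k\Z$. No two of the $k^2$ sets $\{x_i,y_j,z_{i+j}\}$ share a pair.

Fix a total cyclic order $\omega$ on $[n]$ and give each of these sets the orientation which is not in $\omega$. Let $b(T)$ be the number of the resulting oriented triples that lie in $\Cyc(T)$. Under the uniform distribution, $b(T)$ is binomial with parameters $k^2$ and $1/8$. By~\eqref{eq:kendall} and~\eqref{eq:crude}, the tournament model is contained in $\omega$ with probability at most
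\[
\frac1{S_n}\sum_{T\in\calT_n}2^{c(T)-b(T)}\leq2^{n\ell}\,\E_{\mathrm u}2^{-b(T)}=2^{n\ell}\left(\frac{15}{16}\right)^{k^2}.
\]
There are $(n-1)!$ choices of $\omega$, so the tournament model is extendable with probability $2^{-\Omega(n^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeroone}]
We follow the method of Fagin~\cite{F76}. Let $\calK$ be the class of pairs $(T,\pi)$, where $T$ is a tournament and $\pi\subset\Cyc(T)$. It is defined by universal axioms in a language with one binary and one ternary relation. For each member $H$ of $\calK$ on $k$ points and each extension $H'\in\calK$ of $H$ by one point, consider the \emph{extension axiom} stating that every embedding of $H$ extends to an embedding of $H'$.

We show that the random pair $(T,\pi)$ of the tournament model satisfies this axiom with probability tending to $1$. Fix an injection of the points of $H$ into $[n]$, with image $V$. Let $Y$ be the number of vertices $w\notin V$ whose arcs to and from $V$ are those prescribed by $H'$. Condition on $T$ and on the triples of $\pi$ inside $V$, and suppose that the injection is an embedding. Each of these $Y$ vertices then also has the prescribed triples with probability at least $\rho:=2^{-\binom k2}$, independently of the others. By Lemma~\ref{lem:comparison}, the probability that the injection is an embedding which does not extend is at most
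\[
\E_\mu(1-\rho)^Y\leq n^{k+1}\big(1-2^{-k}\rho\big)^{n-k}.
\]
There are at most $n^k$ injections, so the axiom fails with probability tending to $0$.

The theory formed by the axioms of $\calK$ and all the extension axioms has no finite model, and a back-and-forth argument shows that any two countable models are isomorphic. It is therefore complete. By compactness, each sentence or its negation follows from finitely many of the axioms, and so holds with probability tending to $1$. This applies in particular to sentences involving only $\pi$.
\end{proof}

\section{Interior triple systems}
\label{sec:interior}

In this section we prove Theorem~\ref{thm:interior}. We first reduce it to an extremal problem.

The defining condition of an interior triple system forbids the configuration $\{(abd),(bcd),(cad),(cba)\}$. On a given $4$-set there are two such configurations, namely the two orientations of the boundary of a tetrahedron. A set of oriented triples on distinct $3$-subsets of the $4$-set is contained in one of them exactly when any two of its members traverse their common pair in opposite directions. This motivates the following definition.

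\begin{defn}
A \emph{template} is a set $\tau$ of oriented triples, with at most one orientation of each $3$-set, such that every $4$-set contains two triples of $\tau$ traversing a common arc. A $3$-set is \emph{free} if neither of its orientations is in $\tau$. We let $f(n)$ be the largest number of free $3$-sets in a template on $[n]$.
\end{defn}

By the previous paragraph, a partial choice of orientations is a template if and only if all its completions are interior triple systems. Deleting a point from a template gives a template. By averaging, $f(n)/\binom n3$ is nonincreasing, and we may set
\[
\gamma:=\lim_{n\to\infty}\frac{f(n)}{\binom n3}.
\]

We use the following special case of the enumeration theorem in~\cite{T18}.

\begin{thm}[Terry]
\label{thm:Terry}
Let $\calH$ be a class of finite structures in which each $3$-set receives exactly one orientation. Assume that $\calH$ is closed under isomorphism and under deletion of points, and that it has members of every size. Let $\ex(n)$ be the largest size of a family of members of $\calH$ on $[n]$ obtained by fixing the orientations of some $3$-sets and letting all the others vary independently. Then $\calH$ has $\ex(n)\,2^{o(n^3)}$ members on $[n]$.
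\end{thm}

For interior triple systems we have $\ex(n)=2^{f(n)}$, and so
\[
g(n)=2^{(\gamma+o(1))\binom n3}.
\]
In a template, every $4$-set contains at most two free $3$-sets. Baber and Talbot~\cite{BT11} proved that a $3$-uniform hypergraph on $n$ vertices with at most two edges on every $4$-set has at most $(0.2871+o(1))\binom n3$ edges. Hence $\gamma\leq0.2871$.

For the lower bound we start from a small template. Its free $3$-sets are nine of the ten edges of the six-vertex hypergraph of Frankl and F\"uredi~\cite{FF84}.

\begin{lem}
\label{lem:six}
On the six points $x_i,y_i$, where $i\in\Z/3\Z$, the eleven oriented triples
\[
(x_2x_1x_0),\quad(y_0y_1y_2),\quad(x_iy_{i+1}y_{i+2}),\quad(x_{i+1}x_iy_i),\quad(x_{i+1}x_iy_{i+1})
\]
form a template $\tau_0$. Its free $3$-sets are the three sets $\{x_i,x_{i+1},y_{i+2}\}$ and the six sets $\{x_i,y_i,y_j\}$ with $j\neq i$.
\end{lem}

\begin{proof}
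The eleven triples lie on distinct $3$-sets, and the nine remaining $3$-sets are those listed. The following table covers all fifteen $4$-sets as $i$ varies.
\[
\begin{array}{l|l|l}
\text{$4$-set} & \text{two triples of }\tau_0 & \text{common arc}\\ \hline
\{x_0,x_1,x_2,y_i\} & (x_2x_1x_0),\ (x_{i+1}x_iy_i) & x_{i+1}\to x_i\\
\{x_i,y_0,y_1,y_2\} & (y_0y_1y_2),\ (x_iy_{i+1}y_{i+2}) & y_{i+1}\to y_{i+2}\\
\{x_i,x_{i+1},y_i,y_{i+1}\} & (x_{i+1}x_iy_i),\ (x_{i+1}x_iy_{i+1}) & x_{i+1}\to x_i\\
\{x_i,x_{i+1},y_i,y_{i+2}\} & (x_{i+1}x_iy_i),\ (x_{i+1}y_{i+2}y_i) & y_i\to x_{i+1}\\
\{x_i,x_{i+1},y_{i+1},y_{i+2}\} & (x_{i+1}x_iy_{i+1}),\ (x_iy_{i+1}y_{i+2}) & x_i\to y_{i+1}
\end{array}
\]
Hence $\tau_0$ is a template.
\end{proof}

We now blow up $\tau_0$ and iterate inside the parts, as Frankl and F\"uredi did for their hypergraph.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:interior}]
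Replace each point $x_i$ by a part of size $5k$ and each point $y_i$ by a part of size $7k$, and order each part linearly. Define a set $\tau$ of oriented triples on these $36k$ points as follows:
\begin{itemize}
\item a $3$-set meeting three parts is oriented, or left free, as the corresponding $3$-set is in $\tau_0$;
\item if $u<u'$ lie in one part and $w$ lies in another, then $(uu'w)\in\tau$;
\item inside each part, we use a template with as many free $3$-sets as possible.
\end{itemize}

We check that $\tau$ is a template. The condition holds by construction for a $4$-set meeting four parts or lying inside one part. If a $4$-set has exactly two points $u<u'$ in some part, and its other points are $w$ and $w'$, then $(uu'w)$ and $(uu'w')$ both traverse $u\to u'$. If it has three points $u<u'<u''$ in one part and a point $w$ outside, then $(uu'w)$ and $(uu''w)$ both traverse $w\to u$.

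Counting the free $3$-sets of $\tau$ gives
\[
f(36k)\geq\big(3\cdot5^2\cdot7+6\cdot5\cdot7^2\big)k^3+3f(5k)+3f(7k).
\]
Dividing by $k^3/6$ and letting $k\to\infty$, we obtain $46656\,\gamma\geq11970+1404\,\gamma$. Therefore
\[
\gamma\geq\frac{11970}{45252}=\frac{665}{2514}.
\qedhere
\]
\end{proof}

\end{document}
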